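# Near-Optimal Diffusion Auctions on Graphs

Claude

*Autonomous unpublished manuscript*

## Abstract

A diffusion auction must make it a dominant strategy for buyers to bid truthfully and to invite their competitors. Li, Hao, Zhao and Yokoo gave such auctions that dominate the Vickrey auction among the seller's $m$ neighbors, and left revenue maximization open. Their auctions can collect as little as an $O(m\log n/n)$ fraction of the welfare and revenue available from all $n$ buyers. We give a prior-free mechanism that keeps their guarantees on unweighted graphs. On every large graph with exchangeable values, it also reproduces the outcome of the Vickrey auction among *all* buyers with probability at least $1-1/m-\varepsilon$. The constant $1-1/m$ is optimal. For arbitrary independent priors, a second mechanism earns an absolute constant fraction of Myerson's optimal revenue on every unweighted graph and every weighted tree.

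## 1 Introduction

Competition is a seller's most valuable resource. For i.i.d. regular values, one extra bidder is worth at least as much as an optimal reserve price [Bulow and Klemperer, 1996]. In a social network, however, the extra bidders must be invited by their own rivals. *How much of the value of the whole network can a seller collect when any buyer may hide part of it?*

Li et al. [2017] introduced this setting and the information diffusion mechanism (IDM). Li et al. [2019] generalized IDM to the critical diffusion mechanisms (CDM) and to weighted graphs. Their main theorems say that these mechanisms are individually rational, incentive-compatible, and no worse than the Vickrey auction among the seller's neighbors. Li et al. [2020] characterized incentive compatibility and showed that full efficiency forces a deficit.

Three later works compare with the whole network.

- Zhang et al. [2023] adapt Myerson's auction under monotone hazard rates, with a ratio that depends on the priors. On a path with i.i.d. values, their closest-winner mechanism never earns more than the monopoly reserve price.
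- Huang et al. [2025] add a reserve price to IDM, using a known i.i.d. prior of bounded support, and report a revenue ratio of $1-1/m$. Their mechanism may leave the item unsold. If all distant buyers lie behind one neighbor, its revenue from selling to them is fixed by the reserve and the other $m-1$ bids.
- Zhang et al. [2026] obtain approximate efficiency for worst-case values in $[0,1]$. Their guarantee is not scale-free, and their revenue on a path is zero.

In the first part of this paper we strengthen the theorems of Li et al. [2019] on unweighted graphs. The *screened diffusion mechanism* (SDM) has all three of their properties and uses no prior. It also matches the Vickrey auction on the whole network with the best possible limiting probability, uniformly over graphs and distributions (Theorems 1–4). In the second part we give the *buy-back diffusion mechanism* (BDM). It solves revenue maximization up to an absolute constant for arbitrary independent priors, whenever the cost of reaching a buyer does not depend on the route (Theorems 5 and 6).

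The new ingredient is a score that is large for most buyers of any graph, but small for most buyers who have just cut a long chain of invitations. The device of granting a buyer whatever she could win by inviting fewer neighbors is due to Zhang et al. [2023].

## 2 Preliminaries

A seller $s$ has one item and a set $r_s$ of $m\ge1$ neighbors, the *inner* buyers. All other buyers are *outer*. Buyer $i$ privately knows her value $v_i\ge0$ and her out-neighbors $r_i$. She bids $v_i'$ and invites a set $r_i'\subseteq r_i$. Let $G$ be the part of the resulting digraph reachable from $s$, let $V=V(G)$ be its set of buyers, and let $n=|V|$.

A mechanism sees only $G$ and the bids in $V$. It chooses payments, at most one winner, and a path to the winner. Utilities are quasilinear. *Welfare* is the winner's value minus the weight of the path, and *revenue* is the sum of payments minus that weight. In an unweighted graph all weights are zero.

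A mechanism is *individually rational* (IR) if truthful bidding never gives negative utility. It is *incentive-compatible* (IC) if reporting $(v_i,r_i)$ is a dominant strategy. Our mechanisms toss their coins in advance and are IR and IC for every outcome of the coins.

The *local* Vickrey auction is the second-price auction among $r_s$. The *global* Vickrey auction is the second-price auction among $V$, and serves only as a benchmark. A mechanism *dominates* the local Vickrey auction if its welfare and revenue are at least as large on every profile.

Write $j\preceq k$, and call $j$ *critical* for $k$, if every path from $s$ to $k$ contains $j$. Write $j\prec k$ if also $j\ne k$, and put $d_j=\{k:j\preceq k\}$. The buyers critical for $k$ are linearly ordered and form her *critical sequence*. Hence any two sets $d_j$ are nested or disjoint.

**Definition 1.** A *$j$-restriction* of $G$ is obtained by deleting some, possibly none, of the edges leaving $j$ and discarding the nodes that become unreachable.

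Every $j$-restriction $G'$ has two properties.

* **(F1)** It contains $j$ and $V\setminus d_j$. The critical sequence of $j$ is unchanged, and so is the set $V\setminus d_u$ for each $u\preceq j$. Indeed, simple paths to $j$ use no edge leaving $j$, and a path from $s$ that avoids $u$ also avoids $j$.
* **(F2)** If $j\prec k$, then $G'$ contains all of $d_k$ or none of it. Indeed, a simple path to a member of $d_k$ passes through $k$ and does not visit $j$ afterwards.

The *broom* is the graph in which $s$ is adjacent to $m-1$ leaves and to the first buyer of a path of $n-m+1$ buyers.

## 3 Prior-Free Mechanism on Unweighted Graphs

A buyer who could win by hiding her descendants must be given the item or be compensated. We therefore screen out the buyers who look as if they were hiding someone. The screening uses the following score, which we define with general masses for use in Section 4.

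**Definition 2.** Give each buyer a mass $\mu_i\ge0$, and put $N=\mu(V)$. Suppose $\mu_i>0$ and $i$ has critical sequence $u_1,\dots,u_l=i$. Put $a_0=0$ and $a_t=\mu(V\setminus d_{u_t})$. Put $\sigma_t=N-a_t$ for $t\le l$, and $\sigma_{l+1}=\mu_i$. The *score* of $i$ is
$$S_i(G)=\prod_{t=0}^{l}\left(1+\Big(\frac{\sigma_t-\sigma_{t+1}}{\sigma_{t+1}}\Big)^2\right).$$

The first lemma is an inequality of Kraft's type. The second is a discrete relative of the principle that a set with holes at many scales has small dimension [Koskela and Rohde, 1997].

**Lemma 1.** $\sum_{i:\mu_i>0}1/S_i(G)\le1$.

*Proof.* Partition $V$ into the maximal sets $d_u$. Partition each $d_u$ into $\{u\}$ and the maximal sets $d_{u'}\subsetneq d_u$. Descend from $V$ at random, choosing each part with probability proportional to the square of its mass. A part of mass $x$ in a set of mass $\sigma$ is chosen with probability at least $x^2/(x^2+(\sigma-x)^2)$. So the descent ends at $i$ with probability at least $1/S_i(G)$. ∎

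**Lemma 2.** Let $j_1\prec\dots\prec j_q$ have positive masses. Let $G_t$ be a $j_t$-restriction of $G$, and suppose that $G_t$ omits $j_{t+1}$ for each $t<q$. Then
$$\sum_{t=1}^q\mu_{j_t}S_{j_t}(G_t)^{1/5}\le18\,\mu(V(G_q)).$$

*Proof.* Suppose nonnegative weights $\omega_t$ at points $y_t>0$ satisfy $\sum_{y_t\le x}\omega_t\le18x$ for all $x\ge0$. Integrating over level sets shows that every nonincreasing $f\ge0$ satisfies
$$\sum_t\omega_tf(y_t)\le18\int_0^\infty f.\tag{1}$$
We will use $f_0(y)=(1+y^{-2})^{1/5}-1$. It is at most $y^{-2/5}(1+y^2/5)-1$ on $(0,1]$ and at most $y^{-2}/5$ on $[1,\infty)$. Therefore
$$\int_0^\infty f_0\le\tfrac23+\tfrac1{13}+\tfrac15<\tfrac{17}{18}.$$

Let $u_1,\dots,u_l$ be the critical sequence of $j_q$, with $a_0,\dots,a_l$ as in Definition 2. Reindex the given buyers by their positions in this sequence, which form a set $T$. For $t\in T$, let $N_t$ be the mass of the given $u_t$-restriction. Put $a_{l+1}=N_l$ and $g_e=a_{e+1}-a_e$.

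For $t<l$, the given $u_t$-restriction omits a member of $d_{u_{t+1}}$, and hence all of it by (F2). Together with (F1), this gives
$$a_t+\mu_{u_t}\le N_t\le a_{t+1}\qquad(t\in T).\tag{2}$$
For $t\in T$ and $0\le r\le t$, define
$$\omega_t^r=\mu_{u_t}\left[\left(1+\Big(\frac{N_t-a_t-\mu_{u_t}}{\mu_{u_t}}\Big)^2\right)\prod_{e=r}^{t-1}\left(1+\Big(\frac{g_e}{N_t-a_{e+1}}\Big)^2\right)\right]^{1/5}.$$
By (F1), the sum in the lemma is $\sum_t\omega_t^0$. We prove by downward induction on $r$ that
$$\sum_{t\in T,\ t\ge r,\ N_t\le a_r+x}\omega_t^r\le18x\qquad\text{for all }x\ge0.\tag{3}$$

If $r\in T$, the inequality $(1+y^2)^{1/5}\le1+y$ for $y\ge0$ gives $\omega_r^r\le N_r-a_r\le g_r$. If $r=l$ or $x\le g_r$, then by (2) only this term can occur in (3), and it is at most $x$. If $r<l$ and $g_r=0$, then $r\notin T$ and (3) is the induction hypothesis.

Now let $r<l$ and $x>g_r>0$. For $t>r$ put $y_t=N_t-a_{r+1}>0$. Then
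$$\omega_t^r=\omega_t^{r+1}\big(1+f_0(y_t/g_r)\big).$$
By the induction hypothesis and (1), the sum in (3) is at most $g_r+18(x-g_r)+17g_r=18x$. Taking $r=0$ and $x=N_l$ proves the lemma. ∎

For the rest of this section all masses equal $1$, and $L\ge2$ is an integer parameter.

**Definition 3.** In a graph $H$ with $N$ buyers, put $o_i=|V(H)\setminus d_i|$. Buyer $i$ is *eligible in $H$* if $o_i\ge L$ and $S_i(H)\ge N^{5/6}$.

For example, the $x$-th buyer from the end of a path has score between $x^2/2$ and $4x^2$. Almost everyone on a long path is thus eligible, but a buyer who cuts the path becomes its last node and has score at most $4$. The next lemma extends this contrast to all graphs.

**Lemma 3.** Let $H$ have $N$ buyers.

(a) At most $N^{5/6}+2L$ buyers are ineligible in $H$.

(b) For $k\in V(H)$, let $J(k)$ be the set of buyers $j$ who are eligible in some $j$-restriction of $H$ that omits $k$. Then $\sum_{j\in J(k)}1/o_j\le127L^{-1/6}$.

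*Proof.* (a) By Lemma 1, at most $N^{5/6}$ buyers fail the score condition. We may assume $N\ge2L$. Then $o_i<L$ implies $|d_i|>N/2$. Such buyers form a chain with distinct values of $o_i$, so there are at most $L$ of them.

(b) The members of $J(k)$ are critical for $k$, so they form a chain $j_1\prec\dots\prec j_q$. Choose a qualifying restriction for each $j_t$, and let $N_t$ be its number of buyers. It omits $j_{t+1}$ by (F2). Hence $L\le o_{j_t}<N_t$, and $N_t\le o_{j_{t+1}}$ for $t<q$.

Lemma 2, applied to initial segments of the chain, gives $\sum_{N_t\le x}N_t^{1/6}\le18x$. Applying (1) with $f(y)=\max(y,L)^{-7/6}$ gives $\sum_t1/N_t\le126L^{-1/6}$. Finally, $\sum_t1/o_{j_t}\le1/L+\sum_t1/N_t$. ∎

We can now state the mechanism. Equal bids are ranked by a uniformly random order of the buyers, which is its only randomness. We write $G-h$ for the graph left after deleting $d_h$.

> **Algorithm 1: Screened Diffusion Mechanism (SDM)**
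> 1. Let $h$ be the highest inner bidder.
> 2. A *witness* for an outer buyer $j$ of $G-h$ is a $j$-restriction $G'$ of $G$ such that $j$ is the highest bidder in $G'$ and is eligible in $G'-h$.
> 3. If some buyers have witnesses, the lowest bidder among them wins. Otherwise $h$ wins.
> 4. The winner pays her *critical bid*, the infimum of the bids with which she would win. There are no other payments.

**Theorem 1.** SDM is individually rational and incentive-compatible.

*Proof.* It suffices to show that a winner still wins after raising her bid or inviting more neighbors. Each buyer then faces a price that is independent of her bid and is lowest under full diffusion.

Let $k$ be outer. Call her *preempted* if another buyer has a witness that omits $k$. This event does not depend on $k$'s report. We claim that $k$ wins exactly when she has a witness and is not preempted.

Suppose $k$ has a witness. If a witness for $j$ omits $k$, then $j\prec k$. So $j$ belongs to $k$'s witness and ranks below $k$, and $k$ loses. Conversely, any witness for a lower bidder must omit $k$. This proves the claim. Raising her bid or inviting more neighbors only enlarges $k$'s set of witnesses.

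An inner buyer wins exactly when she is $h$ and nobody has a witness. If she raises her bid or invites more neighbors, she remains $h$ and the graphs $G'-h$ are unchanged. It only becomes harder for another buyer to be highest in $G'$, so no witness appears. ∎

**Theorem 2.** SDM dominates the local Vickrey auction.

*Proof.* An outer winner must outrank $h$, so both her bid and her payment are at least $v_h'$. If $h$ wins, she pays at least the second-highest inner bid. ∎

Values are *exchangeable* if their joint law is invariant under permutations of the buyers. This covers all i.i.d. priors, and also arbitrary fixed values placed on the nodes at random. The ranking of the buyers is then uniform and independent of the multiset of values.

**Theorem 3.** Put $\varepsilon=260L^{-1/6}$. On every unweighted graph with $n\ge L^{7/6}$ buyers and exchangeable values, SDM has the same winner and payments as the global Vickrey auction with probability at least $1-1/m-\varepsilon$.

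*Proof.* Let $k_1,k_2$ be the highest and second-highest bidders, and put $H=G-h$. Consider three events.

* $E_0$: the highest outer bidder lies in $d_h$.
* $E_1$: some outer $k\in\{k_1,k_2\}\cap V(H)$ is ineligible in $H$.
* $E_2$: some outer $k\in\{k_1,k_2\}\cap V(H)$ is preempted.

The sets $d_i$ with $i\in r_s$ are disjoint. Moreover, $h$ is uniform on $r_s$ and independent of the identity of the highest outer bidder. Hence $\Pr(E_0)\le1/m$.

A fixed outer buyer $k$ lies in $\{k_1,k_2\}$ with probability $2/n$, independently of the relative order of all other buyers, and in particular of $h$. By Lemma 3(a),
$$\Pr(E_1)\le2(n^{5/6}+2L)/n\le6L^{-1/6}.$$

For $E_2$, condition on $h$ and on $k\in\{k_1,k_2\}$, and compute $d_j$, $o_j$ and $J(k)$ in $H$. If a witness for $j$ omits $k$, then $j\in J(k)$ and $j$ outranks every member of $(V(H)\setminus d_j)\cup\{h\}$. This set contains $r_s$ and does not contain $k$. The conditioning therefore does not affect the probability that $j$ outranks it, which is $1/(o_j+2)$. Summing over $j$ and $k$ with Lemma 3(b) gives $\Pr(E_2)\le254L^{-1/6}$.

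Suppose none of the three events occurs. No witness omits an inner buyer. No witness omits a member of $d_h$ either, because an outer buyer of $H$ is incomparable with $h$ under $\preceq$. So every witness contains both $k_1$ and $k_2$.

*Case 1: $k_1$ is outer.* Then $G$ itself is a witness for her, and she is not preempted, so she wins. All her witnesses contain $k_2$, so her critical bid is $v_{k_2}$.

*Case 2: $k_1=h$.* With any bid above $v_{k_2}$ she is the highest bidder, so there is no witness and she wins. Suppose she bids below $v_{k_2}$. If she ceases to be the highest inner bidder, she loses. Otherwise $k_2$ is the highest outer bidder, lies in $H$ and is eligible there. Then $G$ is a witness for $k_2$, and $h$ again loses. So her critical bid is $v_{k_2}$. ∎

**Corollary 1.** Under the hypotheses of Theorem 3, the expected welfare and expected revenue of SDM are at least $1-1/m-\varepsilon$ times those of the global Vickrey auction. For a suitable fixed $L$, both ratios are at least an absolute positive constant on all graphs with $m\ge2$, whatever their size.

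*Proof.* The events $E_0,E_1,E_2$ depend only on the ranking, so they are independent of the two highest values. This gives the first claim. For the second, fix $L$ with $\varepsilon\le1/4$. If $n<L^{7/6}$, the two highest bidders are both inner with probability at least $2/n^2$, and in that case the two outcomes agree. ∎

The loss of $1/m$ disappears if domination is not required. Drop $h$ from Algorithm 1, let every buyer have witnesses with eligibility tested in $G'$, and keep the item if there is no witness. The arguments for outer buyers apply to everyone and $E_0$ is absent. This gives an IR and IC mechanism with no deficit that matches the global Vickrey auction with probability at least $1-\varepsilon$, for every $m\ge1$.

For comparison, run any CDM on the broom with $m\ge2$. The $t$-th path buyer can win only if none of her predecessors outbids all the leaves. This has probability $(m-1)/(m+t-2)$, independently of her own rank. So the winner is one of the two highest bidders with probability $O(m\log n/n)$. For randomly placed values $K,K^2,\dots,K^n$ with $K$ large, both ratios in Corollary 1 are therefore $O(m\log n/n)$ for CDM.

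The broom also shows that Theorem 3 is sharp. Put
$$\lambda_m=\sup_{0<c<1}\int_c^1(c/x)^{m-1}\,dx.$$
Then $\lambda_1=1$, $\lambda_2=1/e$, and $\lambda_m=(m-1)^{-(m-1)/(m-2)}$ for $m\ge3$. In particular $m\lambda_m\to1$.

**Theorem 4.** Consider an IR and IC mechanism that dominates the local Vickrey auction and may depend on the prior. Run it on the broom.

(a) Suppose it is a lottery over deterministic mechanisms with these properties, and values are i.i.d. and continuous. Then it matches the global Vickrey auction with probability at most $1-1/m+1/n$.

(b) For each $\eta>0$ there is an i.i.d. prior under which, for large $n$, its expected revenue is at most $1-\lambda_m+\eta$ times that of the global Vickrey auction. Here IR and IC need only hold in expectation over its coins.

*Proof.* Let $j$ be the first path buyer and $p$ the highest leaf value, with $p=0$ if $m=1$. If $j$ invites nobody and bids above $p$, she must win, and by IR she pays at most her bid. By IC, her truthful utility at value $v$ therefore satisfies
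$$u(v)\ge v-p.\tag{4}$$

(a) With probability $1/m-1/n$, buyer $j$ beats all the leaves but is not the highest bidder. Her utility is then positive by (4), whereas it is zero in the global Vickrey auction.

(b) Put $b=1-c$, and let $F(x)=c/(1-x)$ on $[0,b]$. This is a distribution function with an atom of mass $c$ at $0$. Let each value be $1$ with probability $\zeta>0$ and be drawn from $F$ otherwise.

Fix the values of the other buyers, and let $y(v)$ be $j$'s winning probability. IC gives $u(v)=u(b)-\int_v^by$ [Myerson, 1981]. By IR the others pay at most $1-y(v)$ in total, so
$$1-\mathrm{Rev}\ge u(b)+(1-v)y(v)-\int_v^by.$$
Since $(1-x)F'(x)=F(x)$, the last two terms together have expectation $c\,y(0)\ge0$ when $v\sim F$. Also $\mathrm{Rev}\le1$ on every profile. Restricting to the event that all inner values are drawn from $F$, and using (4), we get
$$\mathbb E[1-\mathrm{Rev}]\ge(1-\zeta)^m\int_0^bF(x)^{m-1}dx=(1-\zeta)^m\int_c^1(c/x)^{m-1}dx.$$
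The expected global Vickrey revenue tends to $1$ as $n\to\infty$. Choosing $c$ nearly optimal and $\zeta$ small completes the proof. ∎

## 4 Revenue Mechanism on Weighted Graphs

With unequal priors or with edge weights, domination rules out any revenue guarantee. If the first two path buyers of the broom have value $1$ and the others have value $0$, then (4) leaves the seller nothing. The same happens if all values are $1$ and the edges to the leaves are prohibitively expensive. We therefore drop domination and maximize expected revenue.

We assume that weights are *path-independent*: all simple paths from $s$ to $i$ have the same weight $c_i$. This includes all unweighted graphs and all weighted trees. Values are independent with finite means, and the mechanism learns a buyer's prior when she joins. Put $X_i=v_i-c_i$ and $X_i'=v_i'-c_i$.

Let $\mathrm{OPT}(G)$ be the optimal expected revenue of a Bayesian incentive-compatible, interim individually rational auction in which all buyers of $G$ take part without invitation and delivery to $i$ costs $c_i$.

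Our mechanism posts prices suited to the size of the market, as in prophet inequalities [Samuel-Cahn, 1984; Chawla et al., 2010]. A buyer who could shrink the market is entitled to a low price. Lemma 2 limits how many buyers are entitled, and the seller offers to buy their entitlements back.

Fix $\delta=2^{-22}$ and $\kappa=2^{-20}$. Below, $\tau$ and $z$ range over integer powers of two. Let $p_i(\tau)$ be a fixed maximizer of $p\Pr(X_i\ge p)$ over $p\ge\tau$. One exists because this function is upper semicontinuous and tends to $0$. Put
$$\mu_i(\tau)=\frac{p_i(\tau)\Pr(X_i\ge p_i(\tau))}{\tau},\qquad M(\tau,G)=\sum_{i\in V(G)}\mu_i(\tau).$$
Then $\tau\mu_i(\tau)$ is nonincreasing in $\tau$, and
$$\Pr(X_i\ge x)\le\tau\mu_i(\tau)/x\qquad(x\ge\tau).\tag{5}$$

**Definition 4.** The *level* of $G$ is the largest $\tau$ with $M(\tau,G)\ge1/4$. Its *mode* is $(\tau,z)$, where $z$ is largest with $zM(\tau,G)\le\delta$. Buyer $i$ is *admissible in $G$* if $\mu_i(\tau)>0$ and
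$$\mu_i(\tau)S_i(G)\ge M(\tau,G)/2,$$
where scores use the masses $\mu(\tau)$. If all masses vanish for every $\tau$, then $G$ has level $0$ and no mode.

By Lemma 1, the admissible buyers carry at least half of the mass.

Each buyer receives an independent uniform number $U_i\in[0,1]$. Call $i$ *strong for $(\tau,z)$* if $X_i'\ge2\tau$, or if $U_i\le z$ and $X_i'\ge p_i(\tau)$. Order the modes by increasing $\tau$ and, for equal $\tau$, by decreasing $z$. A buyer who is strong for one mode is then strong for all lower modes.

Let $R$ be the level of $G$, and put $b_i=\max\{b\ge0:b\le\kappa^2R\Pr(X_i\ge b)\}$. This number is nondecreasing in $R$ and satisfies
$$\kappa^2R\Pr(X_i>b_i)\le b_i\le\kappa^2R\Pr(X_i\ge b_i).\tag{6}$$

> **Algorithm 2: Buy-Back Diffusion Mechanism (BDM)**
> 1. An *offer* to $i$ is an $i$-restriction $G'$, of mode $(\tau,z)$ say, such that $i$ is admissible in $G'$, $U_i\le z$, and no other buyer of $G'$ is strong for $(\tau,z)$. Its price is $p_i(\tau)$.
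> 2. Let $P_i$ be the lowest price of an offer to $i$, or $\infty$ if there is none. Buyer $i$ *accepts* if $X_i'\ge P_i$ and $X_i'>b_i$.
> 3. The accepting buyers form a chain under $\prec$, as shown below. The first of them, if any, wins and pays $c_i+P_i$.
> 4. Every other buyer $i$ receives the reward $(b_i-P_i)^+$.

The rewards have the same form as the optimal payments of Li et al. [2020].

**Theorem 5.** BDM is well defined, individually rational and incentive-compatible.

*Proof.* Suppose two buyers accept, and take for each an offer whose price her net bid meets. Each is strong for the mode of her own offer. So the offer with the weakly lower mode omits the other buyer. By (F1), the two buyers are comparable, and it is the earlier one's offer that omits the later one. In particular, step 3 is well defined.

Call $k$ *preempted* if some $j$ with $X_j'>b_j$ has an offer that omits $k$ and has price at most $X_j'$. By the preceding paragraph, $k$ wins exactly when she accepts and is not preempted.

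Neither preemption, $P_k$ nor $b_k$ depends on $k$'s bid. If she is preempted, every bid gives her $(b_k-P_k)^+$. Otherwise truthful bidding gives her $\max\{X_k-P_k,\ b_k-P_k,\ 0\}$, and no bid gives more. In both cases her utility is nonnegative.

If $k$ invites more neighbors, her set of offers grows, so $P_k$ cannot rise. The level cannot fall, so no $b_i$ falls. The offers that omit $k$ are unchanged, so she cannot become preempted. Her utility therefore cannot fall. ∎

**Theorem 6.** For all independent priors with finite means and every graph with path-independent weights, the expected revenue of BDM is at least $2^{-29}\,\mathrm{OPT}(G)$.

*Proof.* If the level is $0$, both sides vanish. So let $G$ have mode $(R,z_0)$, and put $M_0=M(R,G)$. Then $M_0\ge1/4$, $M(2R,G)<1/4$ and $\delta/2<z_0M_0\le\delta$.

*Step 1: the benchmark.* In any auction, charge the seller an additional cost $2R$ per sale. This lowers her revenue by at most $2R$. Each buyer's interim allocation and payment form a single-buyer mechanism, and a posted price is optimal for a single buyer at any cost [Myerson, 1981]. Hence
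$$\mathrm{OPT}(G)\le2R+\sum_i\sup_{p\ge2R}(p-2R)\Pr(X_i\ge p)\le2R\big(1+M(2R,G)\big)\le\tfrac52R.$$

*Step 2: buyers who can shrink the market.* Call a restriction *low* if its level is at most $R/8$. Let $\Lambda$ be the set of buyers $j$ who have a low $j$-restriction. A low restriction $G'$ satisfies
$$M(R,G')\le\tfrac14M(R/4,G')<\tfrac1{16}\le M_0/4.$$
For $j\in\Lambda$, the set $d_j$ thus carries more than three quarters of the mass $\mu(R)$. So $\Lambda$ is a chain, and by (F2) a low restriction of one member omits all later members. Moreover, $\Lambda$ lies inside a low restriction of its last member, so its $\mu(R)$-mass is below $M_0/4$.

For $\tau\le R/8$ and $z\le4\delta$, let $J(\tau,z)\subseteq\Lambda$ consist of the buyers $j$ who are admissible in some $j$-restriction of mode $(\tau,z)$. Such a restriction has $\mu(\tau)$-mass in $(\delta/(2z),\delta/z]$, and the score of $j$ in it is at least $\delta/(4z\mu_j(\tau))$. Lemma 2 gives
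$$\sum_{j\in J(\tau,z)}\mu_j(\tau)^{4/5}\le18\cdot4^{1/5}(\delta/z)^{4/5}\le24(\delta/z)^{4/5}.$$
Summing two geometric series, with $\sum_{e\ge0}2^{-e/5}<8$, we obtain
$$\Xi:=\sum_{\tau\le R/8}\ \sum_{z\le4\delta}\ \sum_{j\in J(\tau,z)}z\,\mu_j(\tau)^{4/5}(\tau/R)^{1/5}\le2^{11}\delta.$$

*Step 3: rewards and cheap sales.* An offer that is not low has price at least $R/4>b_j$. So $j$ can receive a positive reward, or win at a net price below $R/4$, only if her cheapest offer is low. If that offer has mode $(\tau,z)$, then $j\in J(\tau,z)$ and $U_j\le z$. The latter event has probability $z$ and is independent of $X_j$. Write $\mu=\mu_j(\tau)$.

A positive reward requires $b_j>\tau$. Then (5) and (6) give $b_j^2\le\kappa^2R\tau\mu$, and in particular $\tau/R\le\mu$. Hence
$$b_j\le\kappa R(\mu\tau/R)^{1/2}\le\kappa R\,\mu^{4/5}(\tau/R)^{1/5}.$$
The expected total reward is therefore at most $\kappa R\,\Xi\le\delta R/512$.

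Acceptance requires $X_j\ge\tau$ and $X_j>b_j$. Let $y$ be the probability of this event, and put $x=\max(\tau,b_j)$. By (5) and (6), $y\le\tau\mu/x\le\mu$ and $y\le x/(\kappa^2R)$. So $y^2\le\tau\mu/(\kappa^2R)$, and
$$y=y^{3/5}(y^2)^{1/5}\le\kappa^{-2/5}\mu^{4/5}(\tau/R)^{1/5}.$$
A sale at a net price below $R/4$ thus has probability at most $\kappa^{-2/5}\Xi\le2^{19}\delta=1/8$.

*Step 4: income.* We show that the winner's expected payment, net of delivery, is at least $\delta R/32$. This is clear if a sale at a net price of at least $R/4$ has probability at least $1/4$. Otherwise Step 3 shows that the item is sold with probability at most $3/8$.

Call $k$ *good* if she is admissible in $G$ and lies outside $\Lambda$. The good buyers have $\mu(R)$-mass at least $M_0/4$. For good $k$, let $A_k$ be the event that she is not preempted and no other buyer is strong for $(R,z_0)$. This event is independent of $(X_k,U_k)$. Preemption implies a sale, so (5) gives
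$$\Pr(A_k)\ge1-\tfrac38-M(2R,G)-z_0M_0\ge\tfrac14.$$

Suppose $A_k$ holds and $U_k\le z_0$. Then $G$ itself is an offer to $k$. Her cheapest offer has some level $\tau\in[R/4,R]$, which does not depend on $X_k$. Since $P_k>b_k$, she wins exactly when $X_k\ge p_k(\tau)$. Averaged over $X_k$, her net payment is $\tau\mu_k(\tau)\ge R\mu_k(R)$. Summing over the good buyers gives at least
$$\frac{z_0}{4}\cdot\frac{RM_0}{4}\ge\frac{\delta R}{32}.$$

Subtracting the rewards leaves at least $\delta R/40$. By Step 1, this is at least $\delta\,\mathrm{OPT}(G)/100\ge2^{-29}\,\mathrm{OPT}(G)$. ∎

## 5 Conclusions

Diffusion auctions can compete with auctions that reach the whole network directly. With exchangeable values on a large unweighted graph, invitation incentives cost an arbitrarily small fraction of welfare and revenue. If the local Vickrey auction must also be dominated, the best limiting probability of matching the global one is exactly $1-1/m$. With arbitrary independent priors, invitation incentives cost at most a constant factor in revenue.

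The results have limits. The numerical constants are far from practical, and the mechanisms as stated examine all subsets of a buyer's neighbors. BDM avoids a deficit only in expectation. For dominating mechanisms with exchangeable values, the best limiting revenue loss lies between $\lambda_m$ and $1/m$, which agree only for $m=1$ and asymptotically.

The main open question is whether Theorem 6 holds for arbitrary edge weights. There a buyer can make her descendants more expensive without removing them, and the hypothesis of Lemma 2 fails.

## References

- J. Bulow and P. Klemperer. Auctions versus negotiations. *American Economic Review*, 86(1):180–194, 1996.
- S. Chawla, J. Hartline, D. Malec and B. Sivan. Multi-parameter mechanism design and sequential posted pricing. In *STOC*, 2010.
- Y. Huang, D. Hao, Z. Fan, Y. Guo and B. Li. Approximate revenue maximization for diffusion auctions. arXiv:2507.14470, 2025.
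- P. Koskela and S. Rohde. Hausdorff dimension and mean porosity. *Mathematische Annalen*, 309:593–609, 1997.
- B. Li, D. Hao, D. Zhao and T. Zhou. Mechanism design in social networks. In *AAAI*, 2017.
- B. Li, D. Hao, D. Zhao and M. Yokoo. Diffusion and auction on graphs. In *IJCAI*, 2019. arXiv:1905.09604.
- B. Li, D. Hao and D. Zhao. Incentive-compatible diffusion auctions. In *IJCAI*, 2020. arXiv:2001.06975.
- R. Myerson. Optimal auction design. *Mathematics of Operations Research*, 6(1):58–73, 1981.
- E. Samuel-Cahn. Comparison of threshold stop rules and maximum for independent nonnegative random variables. *Annals of Probability*, 12(4):1213–1216, 1984.
- Y. Zhang, S. Zheng and D. Zhao. Optimal diffusion auctions. arXiv:2302.02580, 2023.
- X. Zhang, Z. Li, Y. Cao, Y. Huang and H. Wang. Probabilistic mechanism design in diffusion auctions. arXiv:2605.17221, 2026.
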